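\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{Boltzmann's Approach to Equilibrium\\ for a Dense Set of Newtonian Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On Boltzmann's account, most phase points of a macrostate soon reach
equilibrium and then stay there, provided the dynamics is not too special. I
prove this for a dense set of interactions. Take a pinned anharmonic crystal
in any dimension, or an unpinned chain, under mild growth and convexity
conditions. Its pair potential can be changed by an arbitrarily small
continuous function, the same for every number $N$ of atoms, so that the
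following holds under Newton's equations at almost every energy per atom. From
any macrostate with entropy per atom bounded below, all but an exponentially
small fraction of the phase points attain the maximal Boltzmann entropy per
atom, to any given accuracy, in a time polynomial in $N$. They keep it for an
exponentially long time, apart from exponentially brief lapses. The dynamics
contains no noise, and no parameter is scaled with $N$.
\end{abstract}

\section{Introduction}

My subject is the dynamical step in Boltzmann's explanation of the approach to
equilibrium. As Goldstein presents that explanation \cite{G} (see also
\cite{Leb}), it has two ingredients. The first is that the equilibrium
macrostate fills all of the energy surface but an exponentially small
fraction. The second is that most points of any other macrostate must
therefore enter it fairly soon and remain for a very long time, unless the
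dynamics is ``ridiculously special''. Goldstein stresses that ergodicity
cannot supply this second ingredient, because its time scale is exponential in
the number $N$ of particles. He offers no proof of it, and volumes alone
cannot give one, since the initial macrostate is itself exponentially small.

The proofs that I know of fall into three groups. The first concerns free or
exactly solvable dynamics. For the density profile of an ideal gas, De
Bi\`evre and Parris \cite{DP}, following Beck \cite{Beck}, obtained the whole
scenario with exponential bounds; theirs is the statement closest in form to
the one below. There are also results for harmonic systems \cite{Cat} and for
algebraic Floquet systems \cite{Kap}. The second group takes a limit in which
the interaction is rare or weak. It contains the derivations of Boltzmann's
equation by Lanford \cite{Lan} and by Deng, Hani and Ma \cite{DHM}, and the
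energy exchange limits \cite{DL,PDZ}. The third group adds conservative noise
\cite{OVY,FFL}. Canestrari, Liverani and Olla \cite{CLO} replaced the noise,
for a harmonic chain, by an external chaotic field whose time scale is less
than $N^{-6}$, and derived the heat equation for the mean energy. Ergodicity
is known for some interacting systems of every size \cite{BLPS}, but without a
time scale. For quantum examples see \cite{Tas,Roos}.

Here the system will be isolated, interacting and Newtonian, with one
nearest-neighbour potential for all $N$. The result covers all macro-variables
at once, and needs no assumption on the temperature or on the absence of phase
transitions.

\subsection*{Crystals and Their Macrostates}

Fix $d\ge1$ and let $N=L^d$. Atom $n\in\{1,\dots,N\}$ has displacement
$q_n\in\R^3$ and momentum $p_n\in\R^3$. Put $q_n=p_n=0$ for $n\le0$, and let
\begin{equation}\label{H}
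H=\tfrac12|p|^2+U(q),\qquad
U(q)=\sum_{n=1}^N\Big[V_0(q_n)+\sum_{\alpha=1}^dV_\alpha(q_n-q_{n-L^{\alpha-1}})\Big].
\end{equation}
This is the $d$-dimensional cubic lattice with helical boundary conditions,
clamped at one end. I call $r_n=q_n-q_{n-1}$ the $n$th \emph{bond}; its
velocity is $v_n=p_n-p_{n-1}$.

Each of $V_0,\dots,V_d$ is assumed to be smooth and nonnegative, to have
polynomially bounded first and second derivatives, and to be the sum of a
convex function and a bounded one. In addition, one of the following holds
for some $c,C>0$.
\begin{itemize}
\item \emph{Pinned crystal:} $V_0(z)\ge c|z|-C$, and
$V_\alpha(z-z')\le C(1+V_0(z)+V_0(z'))$ for $\alpha\ge1$. In this case put
$y_n=q_n$.
\item \emph{Unpinned chain:} $d=1$, $V_0=0$ and $V_1(z)\ge c|z|-C$. In this
case put $y_n=r_n$.
\end{itemize}
Examples are the pinned harmonic crystal, the $\phi^4$ crystal with
$V_0=(|z|^2-1)^2$, and the Fermi--Pasta--Ulam--Tsingou chain with
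$V_1=|z|^2+|z|^4$.

On the energy surface $\Omega_E$ the kinetic energy is $K(q)=E-U(q)$, and the
Liouville measure is
\begin{equation}\label{mu}
\mu(dX)=m(q)\,dq\,d\sigma(p/|p|),\qquad
m(q)=|S^{3N-1}|\,(2K(q))_+^{\nu},\qquad \nu=\tfrac{3N}2-1 ,
\end{equation}
where $\sigma$ is the uniform probability on the sphere. Write
$|\Gamma|=\mu(\Gamma\cap\Omega_E)$.

Call a subset of phase space \emph{observable} if it is a union of cubes of the
grid of side $2^{-N}$ in the coordinates $(y,p)$. Boltzmann's macrostates are
of this kind. Indeed, cut the crystal into finitely many regions, cut the
one-atom phase space into finitely many dyadic boxes and a remainder, and
specify how many atoms of each region lie in each cell. For large $N$ this
gives polynomially many observable sets. The Boltzmann entropy is
$S(X)=\log|\Gamma(X)|$, where $\Gamma(X)$ is the macrostate containing $X$.

\subsection*{The Result}

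\begin{theorem}\label{main}
Given $V_0,\dots,V_d$, there is an integer $\kappa$ with the following
property. For every $\varepsilon>0$ there is a continuous $W\ge0$ on $\R^3$,
independent of $N$, with
\[
\sup W+\int|\nabla W|\,dz<\varepsilon ,
\]
such that the system \eqref{H} with $V_1$ replaced by $V_1+W$ satisfies (a)
and (b).

(a) $W=\sum_{j\ge0}W_j$ with smooth $W_j$, and $\nabla W=\sum\nabla W_j$ in
$L^1$. For almost every initial point $X$, Newton's equations have a unique
solution $X_t$ whose bonds meet the supports of only finitely many $W_j$ in
each bounded time interval. These solutions form a reversible flow preserving
energy and Liouville measure.

(b) For almost every $\bar E>0$ and all $A,\delta>0$ there is $N_0$ such that,
for $N\ge N_0$ and $E=\bar EN$,
\begin{equation}\label{bound}
\int_k^{k+1}\frac{|\{X\in\Gamma:X_t\in\Delta\}|}{|\Gamma|}\,dt\;\le\;
e^{\delta N}\frac{|\Delta|}{|\Omega_E|}+e^{-AN}
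\end{equation}
for all observable $\Gamma,\Delta$ with $|\Gamma|\ge e^{-AN}$ and all integers
$k$ with $N^\kappa\le k\le e^{N^2}$.
\end{theorem}

After a polynomial time, then, no observable set is more likely than its
volume allows, on the exponential scale on which entropy is measured.
Boltzmann's scenario follows.

\begin{corollary}\label{cor}
In the setting of (b), let $\Delta$ be either
\begin{itemize}
\item[(i)] the complement of an observable set $\Gamma_{\rm eq}$ with
$|\Gamma_{\rm eq}|\ge(1-e^{-\delta N})|\Omega_E|$, or
\item[(ii)] the set $\{S\le\log|\Omega_E|-\delta N\}$, for any partition into
$e^{o(N)}$ observable macrostates.
\end{itemize}
For large $N$, all but a fraction $e^{-\delta N/4}$ of the points of $\Gamma$
spend a total time of at most $e^{-\delta N/4}$ in $\Delta$ during the interval
$N^\kappa\le t\le e^{\delta N/4}$.
\end{corollary}

\begin{proof}
In both cases $|\Delta|\le e^{-0.9\delta N}|\Omega_E|$. Use \eqref{bound} with
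$\delta/10$ in place of $\delta$ and with $A\ge\delta$, and sum over $k$. The
mean time spent in $\Delta$ is at most $e^{-\delta N/2}$. Now apply Markov's
inequality.
\end{proof}

The function $W$ will consist of layers of tiny bumps, each layer far finer
than the last. To a crystal of given size, all layers beyond some index look
like random collisions between neighbours. The proof accordingly has an easy
part, which replaces such collisions by bumps, and a hard part, which shows
that the crystal with collisions relaxes in polynomial time. The difficulty is
that the last layer which does \emph{not} look random may have arbitrarily
large derivatives. The relaxation time has to be bounded independently of
them.

Several ideas are borrowed. The passage from Poisson obstacles to random
collisions is Gallavotti's \cite{Gal}, as developed in \cite{Sp,BBS}.
Obtaining statistical properties by successive small perturbations goes back
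to Oxtoby and Ulam \cite{OU} and to Anosov and Katok \cite{AK}. That momentum
noise together with the Hamiltonian flow forces the Gibbs property is the idea
of \cite{OVY,FFL}. The use of a spectral gap for functions of small support is
familiar from Markov chains \cite{GMT}.

\section{The Easy Part: Trading Noise for a Potential}

\subsection*{Bumps and Kicks}

Let $\varepsilon\le1/4$; it is enough to get $W$ with norm at most
$C\varepsilon$. For $j\ge1$ put
\[
\varepsilon_j=2^{-j}\varepsilon,\qquad \lambda_j(z)=\varepsilon_j(1+|z|)^{-4}.
\]
Fix $\varphi$ such that $\varphi(|z|)$ is smooth, $\varphi(0)=1$,
$\varphi'<0$ on $(0,1)$, and $\varphi=0$ on $[1,\infty)$. A \emph{bump} of
type $j$, radius $a$ and centre $c$ is the function
$\varepsilon_j\varphi(|z-c|/a)$. A \emph{layer} $W_j$ is a finite sum of bumps
of type $j$ with a common radius $a\le4^{-8}$, such that
\begin{itemize}
\item[(L1)] the centres are at least $a^{3/4}$ apart;
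\item[(L2)] each cube of the grid of side $a^{1/2}$ contains at most
$a^{-1/2}$ centres;
\item[(L3)] there are at most $2a^{-2}\int\lambda_j$ centres.
\end{itemize}
Then $\sup W_j\le\varepsilon_j$ and $\int|\nabla W_j|\le C\varepsilon_j$. The
term $W_0$, chosen in Lemma \ref{generic}, will be smooth with bounded
derivatives, nonnegative, and of norm at most $\varepsilon$. So $W$ will be
continuous and as small as required.

When bond $n$ crosses a very small bump of type $j$, entering at the point
$c+a\omega$, it undergoes ordinary two-body scattering. The velocity $v_n$ is
rotated, while $p_n+p_{n-1}$ and the other momenta are unchanged. (For $n=1$,
only $p_1$ is rotated.) Call the instantaneous version of this map, computed
with no other force present, a \emph{kick} $(n,j,\omega)$.

\emph{Process $j$} is the Markov process that follows Newton's equations with
the smooth bond potential $V^{(j)}=V_1+W_0+\dots+W_j$, and that undergoes each
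kick $(n,i,\omega)$ with $i>j$ at the rate
\[
\lambda_i(r_n)\,(v_n\cdot\omega)_-\,d\omega ,
\]
where $d\omega$ is area on $S^2$. Thus kicks of type $i$ hit bond $n$ at total
rate $\pi\lambda_i(r_n)|v_n|$, with impact parameter uniform in the unit disc.
They move $v_n$ on its sphere by a rotation invariant, hence symmetric, kernel.
So process $j$ preserves the Liouville measure $\mu_j$ belonging to $V^{(j)}$.
I always take $E$ to be a regular value of all these Hamiltonians; by Sard's
theorem this excludes a null set.

The following is proved in Section \ref{hard}. Its hypothesis says nothing
about the radius of layer $j$.

\begin{proposition}\label{relax}
There is $\kappa$, depending only on $V_0,\dots,V_d$, such that for all
$A,\delta>0$ there is $N_0$ with the following property. Let $N\ge N_0$,
$E\le AN$, and let $j\ge1$ satisfy
\begin{equation}\label{star}
\|W_0+\dots+W_{j-1}\|_{C^2}\le N,\qquad \varepsilon_{j+1}\ge1/N .
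\end{equation}
Start process $j$ from $\mu_j$ conditioned on a measurable set $\Gamma$ with
$\mu_j(\Gamma)\ge e^{-AN}$. Then for all measurable $\Delta$ and all
$k\ge N^\kappa$,
\[
\int_k^{k+1}\mathbb P(X_t\in\Delta)\,dt\le
e^{\delta N}\mu_j(\Delta)/\mu_j(\Omega_E)+e^{-AN}.
\]
\end{proposition}

\subsection*{No Bump Is Met Twice}

Bumps imitate kicks only if trajectories do not come back to them, and
periodic motion can spoil this \cite{BHPH}. The role of $W_0$ is to exclude
such returns.

Given a smooth bond potential, a \emph{history} on $[0,T]$ is an initial point
together with a finite list of kicks, of any types, and their times. Histories
carry Lebesgue measure in their continuous parameters. A history is
\emph{simple} if the $N$ curves $t\mapsto r_n(t)$ in $\R^3$ are injective and
pairwise disjoint. Call the potential \emph{good} if almost every history is
simple, for all $N$ and $T$. Call it \emph{very good} if, for every finite list
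of types and rational radii (the empty list included), adding the
corresponding bumps gives a good potential for almost every choice of centres.
By Fubini's theorem the result is then even very good, for almost every choice
of centres.

\begin{lemma}\label{generic}
$W_0$ can be chosen so that $V_1+W_0$ is very good.
\end{lemma}

\begin{proof}
Take nonnegative $w_k\in C_c^\infty(\R^3)$, $k\ge1$, whose span is $C^1$-dense
in $C_c^\infty$, scaled so that
$\|w_k\|_{C^k}+\int|\nabla w_k|\le2^{-k}\varepsilon$. Let $W_0=\sum x_kw_k$
with independent $x_k$ uniform on $[0,1]$. Fix $N$, $T$ and any finite set of
added bumps.

Call a history \emph{regular} if no $v_n$ ever vanishes, no two bonds are ever
equal at the same time, and no kick reverses the direction of any $v_n$. For
each $W_0$ almost every history is regular. To see this, use the stationary
process with all types of kicks, on a bounded energy range. The first two
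failures mean a visit to a linear subspace of codimension three. A visit
between kicks forces a time of order at least $\eta$ within distance $\eta$ of
the subspace, whereas the expected time there is $O(\eta^3)$. Failures at a
kick are null conditions on $\omega$ and the incoming state, which have a joint
density.

By Fubini's theorem it now suffices to fix the initial point and the list of
kicks, and to show that the set of $x=(x_k)$ for which the history is regular
but not simple is null. Take such an $x$. Regularity excludes coincidences
$r_n(s)=r_{n'}(s')$, $(n,s)\ne(n',s')$, with $|s-s'|$ small. So there is a
coincidence with $s<s'$ and $s'$ minimal.

Choose $s''\in(s,s')$ close to $s'$, with no kick in $[s'',s')$, such that
$z_0=r_{n'}(s'')$ differs from every $r_l(s')$. By minimality, $z_0$ is visited
just once during $[0,s']$. Perturb the potential in the direction
\[
w(z)=e\cdot(z-z_0)\,\varphi(|z-z_0|/\eta),\qquad e\perp v_{n'}(s''),
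\]
with $\eta$ small. This leaves $r_n(s)$ unchanged. To first order it gives bond
$n'$ an impulse $-c\eta e+O(\eta^2)$ near time $s''$, with $c>0$. The response
of $r_{n'}(s')$ to an impulse at time $s''$ is a positive multiple of
$I+o(1)$ as $s''\to s'$. Hence the first variations of
\[
F(x,s,s')=r_{n'}(s')-r_n(s)
\]
span $\R^3$ together with $\partial_{s'}F=v_{n'}(s'-)$. By density there are
$k,l$ for which $\partial_{x_k}F$, $\partial_{x_l}F$, $\partial_{s'}F$ are
independent.

Fix $k,l,n,n'$, the intervals between kicks that contain $s$ and $s'$, and all
other coordinates of $x$. Extending the two arcs slightly beyond their ends
makes $F$ a smooth function of $(x_k,x_l,s,s')$. By the implicit function
theorem, its zeros with the stated independence lie on countably many smooth
curves. These project to a null set in the $(x_k,x_l)$-plane. There are
countably many choices of indices and intervals, so the lemma follows.
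\end{proof}

\subsection*{One Layer}

For observable $\Gamma,\Delta$ and an integer $k\ge0$, put
\[
\phi=\one_\Gamma(X_0)\int_k^{k+1}\one_\Delta(X_t)\,dt,\qquad
M_j(\phi)=\int\mu_j(dX)\,\Ex_X\phi ,
\]
where the expectation refers to process $j$.

\begin{lemma}\label{layer}
Let $V^{(j-1)}$ be good. Take a Poisson process of intensity
$a^{-2}\lambda_j$, delete every point that has another within distance
$a^{3/4}$, and let $W_j$ have the remaining points as centres. As $a\to0$,
(L1)--(L3) hold with probability tending to one, and
$M_j(\phi)\to M_{j-1}(\phi)$ in mean square, for each $N$ and $\phi$ and almost
every $E$.
\end{lemma}

\begin{proof}
(L1) holds by construction, and (L3) follows from Chebyshev's inequality. With
$l=\lceil a^{-1/2}\rceil$, each cube in (L2) has mean occupation at most $l/4$.
So (L2) fails with probability at most $Ca^{-2}(l/4)^{l-1}/l!\to0$.

Take a regular and simple history of process $j-1$ on $[0,k+1]$. Build a
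trajectory from it by keeping the kicks of types $i>j$ and replacing each kick
$(n,j,\omega)$ at time $t$ by a bump with centre $c=r_n(t)-a\omega$, inserted
at that time. A passage through such a bump lasts a time $O(a)$, and after
rescaling by $a$ it converges to two-body scattering. So the new trajectory
converges to the old one as $a\to0$, uniformly in the positions and, away from
kick times, in the momenta. The value of $\phi$ converges for almost every
history, because the faces of the cubes are null sets. Since the history is
simple, for small $a$ each inserted bump is met in its one passage only, and
the inserted centres are more than $a^{3/4}$ apart.

This is the true trajectory in the random layer whenever the inserted centres
are Poisson points and no other Poisson point lies within $a$ of the bond
curves or within $a^{3/4}$ of an inserted centre. The mean number of points in
the forbidden set is at most
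\[
\pi\int_0^{k+1}\sum_n\lambda_j(r_n)|v_n|\,dt+o(1).
\]
By the Mecke formula \cite{LP}, the expectation of a sum over ordered tuples of
Poisson points is an integral against $\prod a^{-2}\lambda_j(c)\,dc$, with the
tuple added to an independent copy of the process. The change of variables
from the centres to the pairs $(t,\omega)$ is one-to-one and triangular, with
$dc=a^2(v_n\cdot\omega)_-\,dt\,d\omega$. The resulting weight of the history
therefore has lower limit at least
\[
\prod(\text{rates of its kicks})\times
\exp\Big(-\int_0^{k+1}\text{total rate}\Big),
\]
which is its density in process $j-1$. Fatou's lemma gives
$\liminf\Ex M_j(\phi)\ge M_{j-1}(\phi)$, and likewise for $1-\phi$. Since
$W_j\ge0$, formula \eqref{mu} gives $M_j(1)\le M_{j-1}(1)$. Hence
$\Ex M_j(\phi)\to M_{j-1}(\phi)$.

Finally, apply the same argument to two independent crystals moving in the same
layer. Almost surely neither history passes through a point at which the other
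is kicked, since those points have densities and curves have zero volume. This
gives $\Ex M_j(\phi)^2\to M_{j-1}(\phi)^2$.
\end{proof}

\subsection*{All Layers: Proof of Theorem \ref{main}}

Suppose that $W_0,\dots,W_{j-1}$ are chosen and $V^{(j-1)}$ is very good. First
choose $N_j>N_{j-1}$ so that \eqref{star} holds for all $N\ge N_j$. For
$N\le N_j$, $E\le N^2$ and $k\le e^{N^2}$, only finitely many functionals
$\phi$ are distinct, and the $M_j(\phi)$ are uniformly bounded. By Lemma
\ref{layer} and dominated convergence, we can then choose a layer $W_j$ of
small rational radius such that $V^{(j)}$ is very good and
\begin{equation}\label{close}
\int_0^{N^2}\max_\phi|M_j(\phi)-M_{j-1}(\phi)|\,dE\le2^{-j}e^{-2N^2}
\qquad\text{for all }N\le N_j .
\end{equation}
This defines $W$.

For (a), fix $N$, $T$ and a bound on the energy, and consider the flow of
$V^{(j)}$ without kicks. A bond that meets a ball of radius $a$ spends a time at
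least $ca$ in the concentric ball of radius $2a$, and the states with a bond in
that ball have measure $O(a^3)$. So the initial points for which this happens
during $[-T,T]$ have measure $O(a^2)$. By (L3), those that meet any later layer
have measure at most $C(N,T)\sum_{i>j}\varepsilon_i$, which tends to zero. For
all other points, the trajectory solves the equations for $V_1+W$ as well. Two
solutions of the kind described in (a) solve the same smooth equation for large
$j$, so they coincide. The flow thus agrees, on sets increasing to full
measure, with smooth Hamiltonian flows, and it inherits the properties in (a).

Define $M_\infty$ using this flow and its measure $\mu$. The measures $\mu$ and
$\mu_j$ agree over configurations that avoid the later layers, and $\mu$ has
the smaller total mass. The histories of process $j$ with a kick before time
$T$ also have measure at most $C(N,T)\sum_{i>j}\varepsilon_i$. Hence
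$M_j\to M_\infty$.

Given $N>N_1$, take $j$ with $N_j<N\le N_{j+1}$, and sum \eqref{close} over the
later layers. By Markov's inequality,
\begin{equation}\label{transfer}
\max_\phi|M_\infty(\phi)-M_j(\phi)|\le e^{-N^2}
\end{equation}
for all $E\le N^2$ outside a set of measure $e^{-N^2}$. By the Borel--Cantelli
lemma, for almost every $\bar E$ this holds at $E=\bar EN$ for all large $N$.
The volumes of $\Gamma$, $\Delta$ and $\Omega_E$ are among the numbers
$M(\phi)$. We may assume $A\ge\bar E$, and \eqref{star} holds because $N>N_j$.
Proposition \ref{relax}, with $2A$ and $\delta/2$, and \eqref{transfer} now
give \eqref{bound}. \qed

\section{The Hard Part: Relaxation in Polynomial Time}\label{hard}

In this section $U$, $K$, $m$, $\mu$ and $|\cdot|$ refer to $V^{(j)}$, and the
hypotheses of Proposition \ref{relax} are in force. The Hamiltonian flow is
$\Phi_t$, the norm is that of $L^2(\mu)$, and $\Pi$ is the average over the
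direction of $p$. Constants may depend on $A$, and $N$ is large. The exponent
in $N^{O(1)}$ depends only on $V_0,\dots,V_d$. All estimates are uniform in $j$
and in the layers.

By coercivity, $\sum|y_n|\le CN$ on $\{U\le E\}$, and that set has volume at
most $e^E\int e^{-U}\le e^{CN}$. So by \eqref{mu} and Stirling's formula,
\begin{equation}\label{vol}
|\Omega_E|\le e^{CN},\qquad |\{K\le\theta N\}|\le e^{CN}\theta^{\nu}.
\end{equation}

\subsection*{Functions of Small Support}

Densities evolve by the semigroup $P_t=e^{t(\mathcal A+\mathcal S)}$, which
preserves positivity, constants and integrals. Here $\mathcal A$ is the
skew-adjoint generator of the flow. The kick generator $\mathcal S\le0$ is
self-adjoint, with norm at most $N^{O(1)}$. Let
\[
R=(1-\mathcal A-\mathcal S)^{-1}=\int_0^\infty e^{-t}P_t\,dt .
\]

\begin{lemma}\label{gap}
There is an integer $\gamma$, depending only on $V_0,\dots,V_d$, such that for
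all $A,\delta>0$ and large $N$ the conditions
\[
0\le g\le e^{AN},\qquad\|g\|=1,\qquad|\{g>0\}|\le e^{-\delta N}|\Omega_E|
\]
imply $\|Rg\|^2\le1-N^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{relax}, given the lemma]
Let $f=\one_\Gamma/|\Gamma|$ and
\[
g_i=\big(R^if-e^{\delta N/2}/|\Omega_E|\big)_+ .
\]
Then $g_i\le e^{AN}$, $g_{i+1}\le Rg_i$, and
$|\{g_i>0\}|\le e^{-\delta N/2}|\Omega_E|$. Choose $A'$ with
$|\Omega_E|^{1/2}e^{-A'N}\le e^{-2AN}$. As long as $\|g_i\|\ge e^{-A'N}$, the
lemma applies to $g_i/\|g_i\|$, with $A+A'$ and $\delta/2$. So after
$J=N^{\gamma+2}$ steps $\int g_J\,d\mu\le e^{-2AN}$. Consequently
\[
\int_\Delta P_sR^Jf\,d\mu\le e^{\delta N/2}|\Delta|/|\Omega_E|+e^{-2AN}
\qquad\text{for all }s\ge0 .
\]
Now $R^J$ is the average of $P_t$ over a random time of mean $J$, which is at
most $2J$ with probability at least $1/2$. For $k\ge2J$ this gives
\[
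\int_k^{k+1}P_tf\,dt\le2\int_{k-2J}^{k+1}P_sR^Jf\,ds .
\]
The proposition follows, with $\kappa=\gamma+3$.
\end{proof}

For the rest of the section, suppose that $g$ satisfies the conditions of Lemma
\ref{gap} but $\|Rg\|^2>1-N^{-\gamma}$. I shall derive a contradiction when
$\gamma\ge12$ is large enough. Using \eqref{vol}, fix $\theta>0$ such that
\begin{equation}\label{hot}
e^{2AN}\,|\{K\le2\theta N\}|\le e^{-N}.
\end{equation}

\subsection*{The Momenta}

\begin{lemma}\label{iso}
The function $u=\Pi g$, which depends only on $q$, satisfies
\[
\|g-u\|+\sup_{|t|\le1}\|u\circ\Phi_t-u\|\le\zeta,\qquad
\zeta=N^{O(1)-\gamma/3}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D(f)=-\langle f,\mathcal Sf\rangle$ and $f=Rg$. From
$g=f-(\mathcal A+\mathcal S)f$ we get
\[
1=\|f\|^2+2\mathcal D(f)+\|g-f\|^2 .
\]
So $\mathcal D(f)$ and $\|g-f\|^2$ are at most $N^{-\gamma}$. Also
$\|\mathcal Sf\|^2\le\|\mathcal S\|\mathcal D(f)$ and
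$\mathcal Af=f-g-\mathcal Sf$. It follows that
\[
\mathcal D(g)+\sup_{|t|\le1}\|g\circ\Phi_t-g\|^2\le N^{O(1)-\gamma}.
\]
It remains to bound $\|g-\Pi g\|$. Let $\Pi_n$ average over the direction of
$v_n$, keeping fixed everything that a kick on bond $n$ preserves.

\emph{Fast bonds.} Let $x$ be the ratio of $\varepsilon_{j+1}$ to the kinetic
energy of the relative motion, so that $x\ge cN^{-2}$. At impact parameter
$b\in(0,1)$, a kick of type $j+1$ deflects $v_n$ by the angle
\[
\chi(b,x)=\pi-2\int_{t_0}^\infty
\frac{b\,dt}{t^2\sqrt{1-b^2/t^2-x\varphi(t)}}\in(0,\pi),
\]
where $t_0$ is the zero of the radicand. This is continuous in $x$. As
$x\to\infty$ it tends to $\pi-2\arcsin b$, and as $x\to0$ the ratio $\chi/x$
tends to $-b\int_b^1\varphi'(t)(t^2-b^2)^{-1/2}dt>0$. By Fatou's lemma,
\[
\int_0^1\sin^2\chi\;b\,db\ge c\min(1,x^2).
\]
A deflection by $\chi$ in a random direction multiplies the spherical harmonics
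of degree $l$ by the Legendre polynomial
\[
\frac1\pi\int_0^\pi(\cos\chi+i\sin\chi\cos\alpha)^l\,d\alpha ,
\]
which is at most $1-\frac14\sin^2\chi$ for $l\ge1$. Since
$\lambda_{j+1}(r_n)\ge N^{-O(1)}$, we conclude that for every $\eta>0$
\begin{equation}\label{fast}
\|\one_{\{|v_n|\ge\eta\}}(g-\Pi_ng)\|^2\le N^{O(1)}\eta^{-1}\mathcal D(g)
\le\eta^{-1}N^{O(1)-\gamma}.
\end{equation}

\emph{Slow bonds.} Take $\eta=N^{-\gamma/3}\le N^{-4}$. I claim that
\begin{equation}\label{slow}
\|\one_{\{|v_n|<\eta\}}\,g\|\le N^{O(1)}\eta .
\end{equation}
Consider first the sets $C_\pm=\{|v_n|<\eta,\ |v_{n\pm1}|\ge N^{-3}\}$, for
those neighbouring bonds that exist. Under $\Pi_{n\pm1}$, one of $p_{n-1},p_n$
is fixed, and the other is uniform on a sphere of radius at least $N^{-3}/2$.
Hence $\Pi_{n\pm1}\one_{C_\pm}\le C\eta^2N^6$, and so
$\|\one_{C_\pm}\Pi_{n\pm1}g\|\le C\eta N^3$. Together with \eqref{fast} this
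gives $\|\one_{C_\pm}g\|\le N^{O(1)}\eta$.

Next, the set where $|p_l-p_n|\le1/N$ for all $l$ covers a fraction at most
$N^{O(1)}(C/N)^{3N-3}$ of any momentum sphere with $K\ge\theta N$. By
\eqref{vol} and \eqref{hot}, the integral of $g^2$ over it is at most
$2e^{-N}$.

Take any other point with $|v_n|<\eta$. Some interval of length $N^{-3}$ inside
$(\eta,1/N)$ contains none of the $N$ distances $|p_l-p_n|$. Call $l$ near or
far according as its distance lies below or above this interval. A far index
exists; let $l$ be one closest to $n$. Adjacent transpositions carry $p_l$ past
near momenta to position $n+1$ or $n-2$, and the resulting point lies in
$C_+\cup C_-$. Each transposition preserves $\mu$ and reverses a bond velocity
of size at least $N^{-3}$. By \eqref{fast}, it changes $g$ on the set in
question by at most $N^{O(1)-\gamma/2}$ in norm. Summing over the
transpositions and over $l$ proves \eqref{slow}.

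\emph{All rotations.} By \eqref{fast} and \eqref{slow},
$\|g-\Pi_ng\|\le N^{O(1)}\eta$ for every $n$. For orthogonal maps $T$ of $p$,
the cost $\|g\circ T-g\|$ is subadditive under composition. It is at most
$N^{O(1)}\eta$ for rotations of one $v_n$, which include the rotations of
$p_1$, and for adjacent transpositions. By conjugation, the same holds for
rotations of any one $p_n$.

On the space of $(p_{n-1},p_n)$, the separate rotations and those of $v_n$
generate $SO(6)$. Indeed, $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ is a maximal
subalgebra of $\mathfrak{so}(6)$, because its complement $\R^3\otimes\R^3$ is
irreducible, and it does not contain the generators of the rotations of $v_n$.
By Baire's theorem and compactness, words of bounded length suffice. Every
element of $SO(3N)$ is a product of at most $9N^2$ rotations in planes of
consecutive coordinates. So every such element costs at most $N^{O(1)}\eta$.
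Averaging over $SO(3N)$ completes the proof.
\end{proof}

\subsection*{The Last Layer}

Let $a$ be the radius of layer $j$. Call the layer \emph{fine} if
$a\le N^{-\tau}$, where the large exponent $\tau$ will be fixed below. If it is
fine, call $q$ \emph{clear} when every bond is at distance at least
$a'=a^{7/8}$ from every centre of the layer, and let $U_*$ be $U$ with $W_j$
left out. If it is not fine, call every $q$ clear and let $U_*=U$. Define $K_*$
and $m_*$ from $U_*$. Then $m\le m_*$, with equality at clear points.

\begin{lemma}\label{clear}
If the layer is fine, then
$\int_{\rm not\ clear}u^2m\,dq\le N^{O(1)}(a^{1/8}+\zeta)+e^{-N}$.
\end{lemma}

\begin{proof}
This is a virial argument, in which the large forces enter with a favourable
sign. Take a smooth $\vartheta$ with values in $[0,1]$, equal to $1$ on
$[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put
\[
w(z)=\sum_c\frac{a'\,(z-c)}{\sqrt{a'^2+|z-c|^2}}\;
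\vartheta\big(|z-c|/a^{3/4}\big).
\]
By (L1), at most one term is nonzero at each point. Differentiation gives
\[
|w|\le a',\qquad\|Dw\|\le C,\qquad
\operatorname{div}w\ge\one_{\{\min_c|z-c|<a'\}}-Ca^{1/8}.
\]
Moreover $w\cdot\nabla W_j\le0$, because the bumps are repulsive.

The momentum conjugate to $r_n$ is $\pi_n=\sum_{l\ge n}p_l$, so
$\dot\pi_n=-\partial U_*/\partial r_n-\nabla W_j(r_n)$. For
$F=\sum_nw(r_n)\cdot\pi_n$ we therefore have, by \eqref{star},
\[
\frac{dF}{dt}\ge Q-N^{O(1)}a',\qquad Q=\sum_n\pi_n\cdot Dw(r_n)v_n ,
\]
with $|F|\le N^{O(1)}a'$ and $|Q|\le N^{O(1)}$. Integrate over $t\in[0,1]$ and
against $u^2d\mu$. By Lemma \ref{iso},
\[
\int Q\,u^2\,d\mu\le N^{O(1)}(a'+\zeta).
\]
Under $\Pi$ the components of $p$ are uncorrelated, with variance $2K/3N$.
Since $\pi_n$ contains $p_n$ but not $p_{n-1}$,
\[
\Pi Q=\frac{2K}{3N}\sum_n\operatorname{div}w(r_n).
\]
The lower bound on the divergence and \eqref{hot} finish the proof.
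\end{proof}

\subsection*{The Positions}

Let $G$ be the set of clear $q$ with $K_*(q)\ge\theta N$, and let
$u_1=u\one_G$.

\begin{lemma}\label{smooth}
One can choose $\tau$ and then $\gamma$, depending only on $V_0,\dots,V_d$, so
that $\int u_1^2m_*=1-o(1)$ and there is a Lipschitz function $\psi$, supported
in $\{K_*\ge\theta N/2\}$, with
\[
\int\psi^2m_*=1,\qquad\int(\psi-u_1)^2m_*=o(1),\qquad
\int|\nabla_y\psi|^2m_*\le N^{-8}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{iso} and \ref{clear} and from
\eqref{hot}, once $\tau$ and $\gamma$ are large.

Let $\Lambda\ge N$ bound the first two derivatives of $U_*$ within distance $1$
of $\{U_*\le E\}$. We can take $\Lambda=N^{O(1)}$ if the layer is fine, and
$\Lambda=N^{O(1)+2\tau}$ otherwise. Put $\rho=\Lambda^{-11}$ and $h=\rho/N^2$.

\emph{Short flights.} For $q\in G$, let $\xi$ be uniform in the ball of radius
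$\rho$ in $\R^{3N}$. Start from $q$ with momentum $\sqrt{2K}\,\xi/|\xi|$ and
move for the time $t=|\xi|/\sqrt{2K}$. Let $\Psi_q(\xi)$ be the final position
when the potential is $U_*$. It is the value $z(1)$ of the solution of
\[
z''=-\frac{|\xi|^2}{2K(q)}\nabla U_*(z),\qquad z(0)=q,\quad z'(0)=\xi ,
\]
and $z(s)=\Psi_q(s\xi)$. It follows that
\[
|\Psi_q(\xi)-q-\xi|\le\Lambda|\xi|^2,\qquad
\|D\Psi_q-I\|\le C\Lambda\rho\le CN^{-10}.
\]
So $\Psi_q$ is injective, with Jacobian $1+o(1)$. For $0<s\le1$, the point
$z(s)$ lies in the ball of radius $s\rho(1+N^{-10})$ about $q$, with density at
most $1+o(1)$ times the uniform one. Two consequences follow. The law of
$\Psi_q(\xi)$ is within $o(1)$, in total variation, of the uniform law on the
ball of radius $\rho$ about $q$. And each bond of $z(s)$ has density at most
$CN^{3/2}(s\rho)^{-3}$ in $\R^3$.

\emph{Short flights miss a fine layer.} Let $c$ be a centre at distance
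$d_c\ge a'\ge4a$ from $r_n$. As a function of $s$ the bond has speed at most
$2\rho$, so it can touch this bump only if $d_c\le3\rho$. If it does, it stays
within $2a$ of $c$ during an $s$-interval of length $a/2\rho$, on which
$s\ge d_c/4\rho$. The probability of touching is thus at most
\[
\frac{2\rho}{a}\int_{d_c/4\rho}^\infty\frac{CN^{3/2}a^3}{(s\rho)^3}\,ds
\le CN^{3/2}\frac{a^2}{d_c^2}.
\]
By (L1), at most one centre has $d_c<a^{3/4}/2$, and for it
$a^2/d_c^2\le a^{1/4}$. The number of centres with $d_c\le b$ is at most
$Cb^3a^{-9/4}$ for $b\ge a^{3/4}/2$, by (L1), and at most $Cb^3a^{-2}$ for
$b\ge a^{1/2}$, by (L2). Summing over dyadic shells gives
$\sum_{d_c\le3\rho}a^2/d_c^2\le C(a^{1/4}+\rho)$. So the probability that any
bond touches the layer is at most $CN^{5/2}(a^{1/4}+\rho)=o(1)$.

Whether or not the layer is fine, then, the final position $\hat q$ under the
\emph{true} flow $\Phi_t$ is also within $o(1)$ of being uniform on the ball of
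radius $\rho$ about $q$.

\emph{Nearby configurations.} Let $I(q)=\Ex_\xi(u(q)-u(\hat q))^2$. The flight
time is independent of the direction, lies in $[0,1]$, and has density at most
$3N\sqrt{2K}/\rho$. By Lemma \ref{iso},
\[
\int_GI\,m_*\,dq\le N^{O(1)}\rho^{-1}\zeta^2 .
\]
If $q,q'\in G$ and $|q-q'|\le h$, the two balls share all but a fraction $o(1)$
of their volume. The two laws of $\hat q$ then have common mass at least $1/2$,
and so
\[
(u(q)-u(q'))^2\le4I(q)+4I(q').
\]

Now let $q'$ be uniform in the ball of radius $h$ about $q$, and put
\[
\mathcal E=\int m_*(q)\,\Ex_{q'}(u_1(q)-u_1(q'))^2\,dq .
\]
If one of the two points is in $G$, the values of $m_*$ at them differ by a
factor of at most $2$. Pairs inside $G$ have just been estimated. By symmetry,
it remains to treat $q\in G$ and $q'\notin G$. If $K_*(q')<\theta N$, then
$K(q)\le2\theta N$ and \eqref{hot} applies. Otherwise the layer is fine and $q'$
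is not clear. Provided $a^{3/4}\le h$, this has probability at most
$CN^{5/2}(a'/a^{3/4})^3$, by (L1) and the bound $CN^{3/2}h^{-3}$ on the density
of each bond of $q'$. Therefore
\[
\mathcal E\le N^{O(1)}\rho^{-1}\zeta^2+Ce^{-N}
+CN^{5/2}a^{3/8}\,\one_{\rm fine}.
\]

Let $\psi$ be the convolution of $u_1$ with the probability density
proportional to $(1-|q|^2/h^2)_+$. This density and its gradient are bounded by
$CN$ and $CN/h$ times the uniform density on the ball. By the Cauchy--Schwarz
inequality,
\[
\int\big[(\psi-u_1)^2+|\nabla_y\psi|^2\big]m_*\le N^{O(1)}h^{-2}\mathcal E .
\]
For a fine layer, $h$ is a power of $N$ that does not depend on $\tau$. So we
can first choose $\tau$ such that $a^{3/4}\le h$ and the last term in
$\mathcal E$ contributes at most $N^{-10}$. We then choose $\gamma$ such that
the other terms contribute at most $N^{-10}$, in both cases. Normalizing $\psi$
completes the proof.
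\end{proof}

\subsection*{The Entropy}

The last step is static. It says that a density with so small a gradient has
nearly maximal entropy. At a phase transition it need not be close to a
constant, and the proof uses only blocks of bounded size. I drop the stars.

\begin{lemma}\label{ent}
Let $U$ be given by \eqref{H}, with $V_1$ changed by any measurable function
with values in $[0,1]$, and let $E\le AN$ and $\theta>0$. Let $\psi$ be
Lipschitz and vanish outside $\{K\ge\theta N\}$, with $\int\psi^2m=1$ and
$\int|\nabla_y\psi|^2m\le N^{-8}$. Then, uniformly in these data for fixed $A$
and $\theta$,
\[
-\int\psi^2\log\psi^2\;m\,dy\ge\log\int m\,dy-o(N).
\]
\end{lemma}

\begin{proof}
Let $\Ex$ refer to the law $\psi^2m\,dy$. Put $\beta=\beta(y)=\nu/K(y)$, which
under this law lies in a fixed compact subinterval of $(0,\infty)$. Let
$Z(\beta)=\int e^{-\beta U}dy$. Since $x^\nu\le e^{\nu(x-1)}$ for $x\ge0$, we
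have $m(y')\le m(y)e^{\beta(U(y)-U(y'))}$, and so
\begin{equation}\label{legendre}
\log\int m\le\log m(y)+\beta U(y)+\log Z(\beta).
\end{equation}
Let $S_{\rm G}=-\Ex\log(\psi^2m)$ be the differential entropy of $y$. By
\eqref{legendre} it suffices to show, for each fixed integer $\ell$, that
\begin{equation}\label{goal}
S_{\rm G}\ge\Ex[\beta U+\log Z(\beta)]-CN/\ell-o(N).
\end{equation}
Here and below $C$ is independent of $\ell$, whereas $C_\ell$ may depend on it.

\emph{Blocks.} Give atom $n$ the coordinates $n/L^{\alpha-1}\bmod L$,
$\alpha=1,\dots,d$. Those of interacting atoms differ by at most $1$. Cut each
of the $d$ circles into $\lfloor L/\ell\rfloor$ equal arcs, rotated at random.
This divides the atoms into at most $N/\ell^d$ blocks $B$ of size at most
$(2\ell+1)^d$.

Call $n$ a boundary atom if some term of $U$ couples $y_n$ to a variable of
another block. This has probability at most $2d/\ell$; in the unpinned chain
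there are no such atoms. Let $\partial(y)$ be the sum of $1+V_0(y_n)$ over all
boundary atoms. Let $\partial_B(y)$ be the same sum over the atoms outside $B$
that are coupled to $B$. Then $\sum_B\partial_B\le2d\,\partial$, and the
average of $\partial(y)$ over the rotations is at most $2d(N+U(y))/\ell$.

Let $U_B$ be the sum of the terms of $U$ that involve $y_B$. Let $U_B^+(y_B)$ be
the sum of the terms that involve only $y_B$, plus $C\sum V_0(y_n)$ over the
boundary atoms of $B$. With suitable constants, the assumptions on the
potentials give
\begin{equation}\label{split}
U\le\sum_BU_B,\qquad U_B\le U_B^++C\partial_B,\qquad
\sum_BU_B^+\le U+C\partial .
\end{equation}
Put $Z_B(\beta)=\int e^{-\beta U_B^+}dy_B$. By coercivity,
$|\log Z_B|\le C_\ell$, and a ball $|y_B|\le C_\ell$ carries at least half of
this integral.

\emph{One block given the rest.} Fix the variables outside $B$. There is a
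convex function $\tilde U$ of $y_B$ with $0\le\tilde U-U\le C_\ell$. The set
$D=\{\tilde U\le E-\theta N/2\}$ is convex, has diameter at most $CN$, and
contains the points where $\psi\neq0$. Let $\varrho_B$ be $m\one_D$, normalized
to a probability density in $y_B$. On $D$, $m$ is within a factor $C_\ell$ of a
multiple of the log-concave function $(E-\tilde U)^\nu$.

Two known facts now apply. A log-concave probability measure on a set of
diameter $b$ satisfies the logarithmic Sobolev inequality
$\operatorname{Ent}(f^2)\le Cb^2\int|\nabla f|^2$ \cite{Bob}. Changing the
density by a factor bounded above and below changes the constant by a bounded
factor \cite{HS}. Hence the conditional law of $y_B$ has relative entropy at
most $C_\ell N^{-6}$ with respect to $\varrho_B$, on average over the other
variables. By the chain rule, and since conditioning lowers entropy,
\begin{equation}\label{han}
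S_{\rm G}\ge\sum_B\Ex[-\log\varrho_B(y)]-o(1).
\end{equation}

Moving $y_B$ by a suitable distance $N^{-O(1)}$ changes $U$ by at most
$C_\ell$. Integrating $m$ over such a ball shows that, wherever $\psi\ne0$,
\begin{equation}\label{crude}
-\log\varrho_B(y)\ge-C_\ell\log N .
\end{equation}
Let $y^0$ be $y$ with $y_B$ replaced by $0$. Call $y$ exceptional for $B$ if
$U_B(y)>U_B(y^0)+\log^2N$. For such $y\in D$, a ball of radius $N^{-O(1)}$
about $y^0$ lies in $D$, and on it $m\ge e^{c\log^2N}m(y)$. So the exceptional
set has $\varrho_B$-probability at most $N^{C_\ell}e^{-c\log^2N}$. By Pinsker's
inequality its probability under $\Ex$ is at most $C_\ell N^{-3}$.

For $y$ not exceptional, with $\psi(y)\ne0$, I claim that
\begin{equation}\label{block}
-\log\varrho_B(y)\ge\beta U_B(y)+\log Z_B(\beta)-C\partial_B(y)-1 .
\end{equation}
If $\partial_B(y)>\log^2N$, then $U_B(y)\le C\partial_B(y)$, and \eqref{block}
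follows from \eqref{crude}. Otherwise $U_B(y)\le C\log^2N$, and the same bound
holds for $U_B(y')$ when $y'$ agrees with $y$ outside $B$ and
$|y'_B|\le C_\ell$. These $y'$ lie in $D$, and
\[
m(y')/m(y)=\exp\big(\beta U_B(y)-\beta U_B(y')+o(1)\big).
\]
Integrating over $y'_B$ and using \eqref{split} gives \eqref{block}. On the
exceptional set, \eqref{block} fails by at most $CN$, again by \eqref{crude}.
So it holds in expectation, with error $o(1)$.

\emph{Summing over blocks.} By \eqref{split} and Jensen's inequality,
\[
\sum_B\log Z_B(\beta)\ge\log Z(\beta)-C\langle\partial\rangle_\beta ,
\]
where $\langle\cdot\rangle_\beta$ is the canonical average. We have
$\langle U\rangle_\beta\le CN$, because $\log Z$ is convex and is $O(N)$ on
compact intervals. Insert \eqref{block} into \eqref{han}, use
$\sum_BU_B\ge U$, and average over the rotations. Both boundary terms become at
most $CN/\ell$, which proves \eqref{goal}.
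\end{proof}

\begin{proof}[End of the proof of Lemma \ref{gap}]
Let $Y$ be the set of $q\in G$ for which $\{g>0\}$ covers at least half of the
momentum sphere. Then
\[
\int_Ym_*\le2|\{g>0\}|\le2e^{-\delta N}\int m_*,\qquad
\int_{G\setminus Y}u^2m_*\le2\|u-g\|^2=o(1).
\]
So $Y$ has probability $1-o(1)$ under the law $\psi^2m_*$ of Lemma
\ref{smooth}. Jensen's inequality, applied on $Y$ and on its complement, gives
\[
-\int\psi^2\log\psi^2\;m_*\le\log\int m_*-(1-o(1))\,\delta N+\log4 .
\]
This contradicts Lemma \ref{ent}. Lemma \ref{gap} is proved, and with it
Proposition \ref{relax} and Theorem \ref{main}.
\end{proof}

\section{Typical States and Special Dynamics}

Goldstein's claim carries two provisos, one about the phase point and one about
the dynamics. Corollary \ref{cor} makes the first precise. The exceptional
points are exponentially rare \emph{within the initial macrostate}, and not
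merely within the energy surface. Loschmidt's reversed states cause no
conflict, since the time reverse of an evolved macrostate need not be
observable.

The second proviso cannot be dropped. The pinned crystal with
$V_1=\dots=V_d=0$ satisfies our assumptions, and in it each atom keeps its
energy forever. Theorem \ref{main} shows that, in this class of systems, no
such failure is stable under uniformly small changes of the potential. This
holds whatever its cause, be it integrability, invariant tori or breathers. Nor
does the proof pass through ergodicity or mixing of the flow. I do not know
whether the flow has either property.

The theorem has limits. The potentials obtained are dense, but I have not shown
that they are generic. They are smooth only along almost every trajectory, and
nothing is proved about a prescribed smooth potential. The exponent $\kappa$ is
large, and no transport equation is derived. Nor is it claimed that the entropy
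increases monotonically on its way to the maximum. Finally, Lemma \ref{clear}
uses the fact that the perturbed bonds are independent coordinates. This fails
for the pair separations in a fluid, so a gas in a box will need a further
idea.

\begin{thebibliography}{99}

\bibitem{G} S. Goldstein: `Boltzmann's Approach to Statistical Mechanics',
arXiv:cond-mat/0105242 (2001)

\bibitem{Leb} J.L. Lebowitz: `Microscopic Origins of Macroscopic Behavior',
arXiv:2105.03470

\bibitem{DP} S. De Bi\`evre, P.E. Parris: J. Stat. Phys. \textbf{168}, 772
(2017); arXiv:1701.00116

\bibitem{Beck} J. Beck: J. Stat. Phys. \textbf{138}, 160 (2010)

\bibitem{Cat} M. Cattaneo, M. Baldovin, D. Lucente, P. Muratore-Ginanneschi,
A. Vulpiani: Phys. Rev. Research \textbf{7}, L032002 (2025)

\bibitem{Kap} A. Kapustin: `On Thermalization in Many-Body Classical Floquet
Systems', arXiv:2603.13631

\bibitem{Lan} O.E. Lanford: `Time Evolution of Large Classical Systems'. In:
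Lecture Notes in Physics \textbf{38} (Springer, Berlin 1975) pp. 1--111

\bibitem{DHM} Y. Deng, Z. Hani, X. Ma: `Long Time Derivation of the Boltzmann
Equation from Hard Sphere Dynamics', arXiv:2408.07818

\bibitem{DL} D. Dolgopyat, C. Liverani: Commun. Math. Phys. \textbf{308}, 201
(2011)

\bibitem{PDZ} S. Peng, C. Deng, Y. Zou: `Fourier's Law in the Rare-Collision
Limit of a Ball-Piston Chain with Stochastic Boundary Baths', arXiv:2612.23908

\bibitem{OVY} S. Olla, S.R.S. Varadhan, H.T. Yau: Commun. Math. Phys.
\textbf{155}, 523 (1993)

\bibitem{FFL} J. Fritz, T. Funaki, J.L. Lebowitz: Probab. Theory Relat. Fields
\textbf{99}, 211 (1994)

\bibitem{CLO} G. Canestrari, C. Liverani, S. Olla: `Heat Equation from a
Deterministic Dynamics', arXiv:2310.13338

\bibitem{BLPS} L. Bunimovich, C. Liverani, A. Pellegrinotti, Yu. Suhov: Commun.
Math. Phys. \textbf{146}, 357 (1992)

\bibitem{Tas} H. Tasaki: `Heat Flows from Hot to Cold', arXiv:2404.04533

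\bibitem{Roos} B. Roos, S. Sugimoto, S. Teufel, R. Tumulka, C. Vogel:
`Macroscopic Thermalization for Highly Degenerate Hamiltonians after Slight
Perturbation', arXiv:2408.15832

\bibitem{Gal} G. Gallavotti: Phys. Rev. \textbf{185}, 308 (1969)

\bibitem{Sp} H. Spohn: Commun. Math. Phys. \textbf{60}, 277 (1978)

\bibitem{BBS} C. Boldrighini, L.A. Bunimovich, Ya.G. Sinai: J. Stat. Phys.
\textbf{32}, 477 (1983)

\bibitem{OU} J.C. Oxtoby, S.M. Ulam: Ann. of Math. \textbf{42}, 874 (1941)

\bibitem{AK} D.V. Anosov, A.B. Katok: Trans. Moscow Math. Soc. \textbf{23}, 1
(1970)

\bibitem{GMT} S. Goel, R. Montenegro, P. Tetali: Electron. J. Probab.
\textbf{11}, 1 (2006)

\bibitem{BHPH} A.V. Bobylev, A. Hansen, J. Piasecki, E.H. Hauge: `From the
Liouville Equation to the Generalized Boltzmann Equation for Magnetotransport
in the 2D Lorentz Model', arXiv:cond-mat/9903235

\bibitem{LP} G. Last, M. Penrose: \emph{Lectures on the Poisson Process}
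(Cambridge University Press, Cambridge 2017) Chapter 4

\bibitem{Bob} S.G. Bobkov: Ann. Probab. \textbf{27}, 1903 (1999)

\bibitem{HS} R. Holley, D. Stroock: J. Stat. Phys. \textbf{46}, 1159 (1987)

\end{thebibliography}
\end{document}
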